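# Yetter's invariant by counting horn fillers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faria Martins and Porter proved that Yetter's state sum for a finite crossed module $\mathcal G$ is a weighted sum over the components of $\mathrm{Map}(M,B\mathcal G)$, and likewise for its twist by a cohomology class. Their proof rests on the Brown–Higgins algebraic model of this mapping space. We give a short proof that needs no such model. It uses the exact sequence of a fibration, simplicial approximation, and the number of ways to fill a horn. The same argument covers crossed complexes, boundary conditions and simplicial groups.

## 1. Introduction

### The theorem

Let $\mathcal G=(G,E,\partial,\triangleright)$ be a finite crossed module. Thus $\partial\colon E\to G$ is a homomorphism of finite groups, $G$ acts on $E$ by automorphisms, and
$$\partial(g\triangleright e)=g\,\partial(e)\,g^{-1},\qquad \partial(e)\triangleright f=efe^{-1}.$$
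The second axiom is the Peiffer identity.

Let $M$ be a finite simplicial complex with totally ordered vertices, and let $n_j$ be its number of $j$-simplices. A *colouring* of $M$ assigns $g_{ij}\in G$ to each edge and $e_{ijk}\in E$ to each triangle, with indices increasing, so that on every triangle and every tetrahedron
$$g_{ij}g_{jk}=\partial(e_{ijk})\,g_{ik},\tag{1}$$
$$e_{ijk}\,e_{ikl}=(g_{ij}\triangleright e_{jkl})\,e_{ijl}.\tag{2}$$

The *nerve* $N\mathcal G$ is the simplicial set whose $n$-simplices are the colourings of $\Delta^n$. Simplicial operators act by pullback, and collapsed edges and triangles get the label $1$. This is the usual nerve written out, as in [FP1, §1.3.2]. A simplicial map $M\to N\mathcal G$ is a compatible family of colourings of the simplices of $M$, that is, a colouring of $M$. The classifying space is $B\mathcal G=|N\mathcal G|$.

Suppose that $M$ is a closed oriented $m$-manifold, with fundamental class $o_M$ represented by $\sum_\sigma r(\sigma)\sigma$, where $r(\sigma)=\pm1$. For a $U(1)$-valued $m$-cocycle $\omega$ on $N\mathcal G$ and a colouring $c$, put
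$$\mathcal S(c,\omega)=\prod_\sigma\omega(c|_\sigma)^{r(\sigma)}.$$

**Theorem A** (Faria Martins–Porter [FP1, §§1.4.1, 2.2]). *Let $Y=\mathrm{Map}(M,B\mathcal G)$. For every finite ordered simplicial complex $M$,*
$$\frac{(\#E)^{n_0}}{(\#G)^{n_0}(\#E)^{n_1}}\;\#\{\text{colourings of }M\}=\sum_{[f]\in\pi_0Y}\frac{\#\pi_2(Y,f)}{\#\pi_1(Y,f)}.$$
*If $M$ is a closed oriented $m$-manifold and $\omega$ is an $m$-cocycle, then*
$$\frac{(\#E)^{n_0}}{(\#G)^{n_0}(\#E)^{n_1}}\sum_c\mathcal S(c,\omega)=\sum_{[f]\in\pi_0Y}\frac{\#\pi_2(Y,f)}{\#\pi_1(Y,f)}\,\langle o_M,f^*\omega\rangle .$$
*Hence the first state sum depends only on the homotopy types of $M$ and $B\mathcal G$. The second depends only on those of $(M,o_M)$ and $(B\mathcal G,[\omega])$.*

### Previous proofs

Yetter [Y] introduced the first state sum and proved triangulation independence using Alexander moves. Porter [P] extended the construction to $n$-types.

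The proof of Theorem A in [FP1] counts morphisms, homotopies and 2-fold homotopies in a crossed module $\mathrm{CRS}(\Pi M,\mathcal G)$. It transfers the count to $Y$ by the theorem of Brown and Higgins [BH2] that $B\,\mathrm{CRS}(\Pi M,\mathcal G)$ is weakly equivalent to $Y$. That theorem requires the monoidal closed structure on crossed complexes and an Eilenberg–Zilber theorem for them [T].

The other general proofs I know of use the same theory. These are [F], for based CW complexes, and [FP2], for cobordisms and crossed complexes. More recently, Huang [H] treated finite weak 2-groups by writing out gauge transformations on $M\times I$, and proved triangulation independence using Pachner moves.

### What is new

We deduce Theorem A from a counting theorem for Kan complexes, Theorem B below. Its proof uses one identity twice: attaching an $n$-simplex multiplies the ratio
$$\frac{\text{homotopy cardinality of a component of the mapping space}}{\text{number of simplicial maps in that component}}$$
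by a constant $w_n$. Applied to a horn, where the space of extensions is contractible, this identity determines the constants. Applied to the simplices of $M$, it gives the theorem.

The proof of Theorem A, in Sections 2 and 3, uses no crossed complexes, higher van Kampen theorem, Eilenberg–Zilber theorem, gauge transformations or moves on triangulations. It does not even compute $\pi_1$ or $\pi_2$ of $B\mathcal G$. Section 4 recovers the extensions stated in [FP1]. It also gives the counting formula for finite simplicial groups, a case left for future work in the introduction of [FP2].

Two ingredients are known, and we reprove them. One is the multiplicativity of homotopy cardinality, which underlies Quinn's finite total homotopy TQFT [Q]; see also [BD]. The other is the description of horn fillers in these nerves, which goes back to Dakin and Ashley; see [A].

## 2. The counting theorem

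Let $X$ be a Kan complex. Given finite simplicial sets $L\subset K$ and a simplicial map $c\colon L\to X$, put
$$F(K,c)=\{\text{continuous maps }|K|\to|X|\text{ extending }|c|\}.$$
We use the compact-open topology; its $k$-ification has the same homotopy groups. "Component" means path component.

Call a point of $F(K,c)$ *simplicial* if it is the realisation of a simplicial map, which is then unique. Write $s(C)$ for the number of simplicial points in a subset $C$.

We use two textbook facts.

* **(T1)** For $L\subset K'\subset K$, restriction $F(K,c)\to F(K',c)$ is a Serre fibration. This follows from the homotopy extension property of CW pairs.
* **(T2)** Every component of $F(K,c)$ contains a simplicial point. This is simplicial approximation for Kan complexes. By Milnor's theorem, $X$ is a strong deformation retract of $\mathrm{Sing}|X|$ [FrP, §4.5], and one applies the deformation to the adjoint map $K\to \mathrm{Sing}|X|$.

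A space $Z$ is *$\pi$-finite* if it has finitely many components, and the homotopy groups of each are finite and almost all trivial. Its *homotopy cardinality* is then
$$\mu(Z)=\sum_{[z]\in\pi_0Z}\ \prod_{i\ge1}\#\pi_i(Z,z)^{(-1)^i}.$$

**Theorem B.** *Let $X$ be a Kan complex with finitely many vertices. Suppose that for each $n\ge1$ every map $\Lambda^n_n\to X$ has exactly $a_n<\infty$ extensions to $\Delta^n$, and that $a_n=1$ for all $n>d$, where $d\ge0$. Put*
$$w_n=\prod_{i\ge1}a_{n+i}^{(-1)^i}\qquad(n\ge0).$$
*Let $L\subset K$ and $c$ be as above, and let $n_j$ count the nondegenerate $j$-simplices of $K$ outside $L$. Then $F(K,c)$ is $\pi$-finite, its homotopy groups vanish above degree $d$, and each of its components $C$ satisfies*
$$\mu(C)=s(C)\prod_j w_j^{\,n_j}.$$

**Lemma 1.** *Let $C\to D$ be a Serre fibration of nonempty path-connected spaces, with a $\pi$-finite fibre $\Phi$. Then $C$ is $\pi$-finite if and only if $D$ is, and in that case $\mu(C)=\mu(\Phi)\mu(D)$.*

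*Proof.* Let $k=\#\pi_0\Phi$. For each base point $z\in\Phi$, the homotopy exact sequence gives an exact sequence of groups
$$\cdots\to\pi_2C\to\pi_2D\to\pi_1\Phi\to\pi_1C\to J\to1,$$
where $J$ has index $k$ in $\pi_1D$. This proves the first claim. Taking the alternating product of the orders gives $\mu(C)=k\,\mu(\Phi_z)\,\mu(D)$, where $\Phi_z$ is the component of $z$. Average over the $k$ components. ∎

Now assume the hypotheses of Theorem B. For $n\ge1$, a map $\partial\Delta^n\to X$ has at most $a_n$ simplicial extensions. So $F(K,c)$ has finitely many simplicial points. By (T2), it has finitely many components, and each satisfies $1\le s(C)<\infty$.

Say that a component $C$ *has weight $w$* if it is $\pi$-finite and $\mu(C)=w\,s(C)$. Consider the following statement.

> **P($n$):** For every $b\colon\partial\Delta^n\to X$, every component of $F(\Delta^n,b)$ has weight $w_n$.

**Lemma 2.** *Assume* P($n$). *Let $L\subset K'\subset K$, where $K$ is obtained from $K'$ by attaching one $n$-simplex. Let $C$ be a component of $F(K,c)$, and let $D$ be the component of $F(K',c)$ into which it restricts. Then $D$ has weight $w$ if and only if $C$ has weight $w_nw$.*

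*Proof.* By (T1), $C\to D$ is a Serre fibration. Let $y\in D$ be simplicial. The fibre $C_y$ is a union of components of $F(K,y)$. This space, together with its simplicial points, is identified with $F(\Delta^n,b)$, where $b$ is the attaching map followed by $y$. By P($n$), the fibre $C_y$ is $\pi$-finite and $\mu(C_y)=w_n\,s(C_y)$.

By Lemma 1, $C$ is $\pi$-finite if and only if $D$ is, and then $\mu(C)=w_n\,s(C_y)\,\mu(D)$. Sum this over the $s(D)$ simplicial points $y$ of $D$:
$$s(D)\,\mu(C)=w_n\,s(C)\,\mu(D).$$
Divide by $s(C)s(D)$. ∎

*Proof of Theorem B.*

**Step 1: P($n$) holds for $n>d$.** For such $n$, a map $b\colon\partial\Delta^n\to X$ has at most one simplicial extension. By (T2), $F(\Delta^n,b)$ is either empty, or path-connected with exactly one simplicial point. Taking $b$ constant at a vertex $v$ shows that $\pi_n(|X|,v)=0$ for all $n>d$.

It follows that $\pi_iF(K,c)=0$ whenever $i\ge1$ and $i+\dim\sigma>d$ for every nondegenerate simplex $\sigma$ outside $L$. Indeed, a map $S^i\to F(K,c)$ extends over the ball $D^{i+1}$ if its adjoint extends over the cells $D^{i+1}\times\sigma$. These cells have boundary spheres of dimension $i+\dim\sigma>d$, so the extension exists.

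This proves the vanishing claim of the theorem. It also shows that a nonempty $F(\Delta^n,b)$ with $n>d$ is weakly contractible. Its weight is therefore $1=w_n$.

**Step 2: P($n+1$) implies P($n$).** Let $D$ be a component of $F(\Delta^n,b)$. By (T2) it contains an $n$-simplex $x$ of $X$. Let $\tilde x$ be the last degeneracy of $x$, so that $d_{n+1}\tilde x=x$. Let $h$ be the restriction of $\tilde x$ to $\Lambda^{n+1}_{n+1}$. Restriction to the last face identifies $F(\partial\Delta^{n+1},h)$ with $F(\Delta^n,b)$.

The space $C=F(\Delta^{n+1},h)$ is contractible, because a simplex strongly deformation retracts onto a horn. It has $a_{n+1}$ simplicial points, so its weight is $1/a_{n+1}$. It restricts into $D$, since $\tilde x$ restricts to $x$. Apply Lemma 2 to
$$\Lambda^{n+1}_{n+1}\subset\partial\Delta^{n+1}\subset\Delta^{n+1}.$$
We find that $D$ has weight $1/(a_{n+1}w_{n+1})=w_n$.

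**Step 3.** By downward induction, P($n$) holds for all $n\ge0$. The space $F(L,c)$ is a single simplicial point, of weight $1$. Build $K$ from $L$ one simplex at a time, applying Lemma 2 at each step. ∎

## 3. Proof of Theorem A

**Lemma 3.** *Every horn $\Lambda^n_k\to N\mathcal G$ has exactly $\#G$ fillers if $n=1$, exactly $\#E$ if $n=2$, and exactly one if $n\ge3$.*

*Proof.* **Case $n=1$.** The label of the edge is arbitrary.

**Case $n=2$.** The label $e_{012}$ is arbitrary, and (1) then determines the missing edge.

**Case $n=3$.** All edges and three triangles are labelled, and (2) determines the label of the fourth triangle. We must check (1) there. Put $u_{ijk}=g_{ij}g_{jk}g_{ik}^{-1}$. Then
$$u_{012}\,u_{023}=(g_{01}u_{123}g_{01}^{-1})\,u_{013},$$
since both sides equal $g_{01}g_{12}g_{23}g_{03}^{-1}$. By (2), the elements $\partial e_{ijk}$ satisfy the same equation. They agree with the $u_{ijk}$ on three triangles, hence also on the fourth.

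**Case $n=4$.** All labels are given, and (1) holds on every triangle. We must show that (2) on four of the tetrahedra implies (2) on the fifth. In the table, each product equals the next if and only if the condition beside it holds. The last product is compared with the first.

| Product | Condition |
|---|---|
| $e_{012}\,e_{023}\,e_{034}$ | (2) on $0123$ |
| $(g_{01}\triangleright e_{123})\,e_{013}\,e_{034}$ | (2) on $0134$ |
| $(g_{01}\triangleright e_{123})(g_{01}\triangleright e_{134})\,e_{014}$ | (2) on $1234$ |
| $(g_{01}g_{12}\triangleright e_{234})(g_{01}\triangleright e_{124})\,e_{014}$ | (2) on $0124$ |
| $(g_{01}g_{12}\triangleright e_{234})\,e_{012}\,e_{024}$ | always, by (1) on $012$ and the Peiffer identity |
| $e_{012}\,(g_{02}\triangleright e_{234})\,e_{024}$ | (2) on $0234$ |

Any five equalities in this cycle imply the sixth.

**Case $n\ge5$.** The horn contains the whole 3-skeleton, hence all labels and all equations. ∎

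*Proof of Theorem A.* By Lemma 3, Theorem B applies to $X=N\mathcal G$ with $d=2$ and
$$w_0=\frac{\#E}{\#G},\qquad w_1=\frac1{\#E},\qquad w_n=1\quad(n\ge2).$$
Take $K=M$ and $L=\varnothing$. For every $f\in Y$ we obtain
$$\frac{(\#E)^{n_0}}{(\#G)^{n_0}(\#E)^{n_1}}\;\#\{\text{colourings }c:\ |c|\simeq f\}=\frac{\#\pi_2(Y,f)}{\#\pi_1(Y,f)}.\tag{3}$$
Summing over $[f]$ gives the first formula.

By definition, $\mathcal S(c,\omega)$ is the value of the cocycle $c^*\omega$ on the fundamental cycle. Simplicial and singular cohomology are naturally isomorphic, so $\mathcal S(c,\omega)=\langle o_M,f^*\omega\rangle$ whenever $|c|\simeq f$. Multiplying (3) by this number and summing over $[f]$ gives the second formula.

The invariance statements follow because they hold for the right-hand sides. ∎

## 4. Other coefficients

Nothing in this section is needed for Theorem A.

### Crossed complexes and CW complexes

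Let $\mathcal A=(A_n)_{n\ge1}$ be a reduced crossed complex whose groups are finite and almost all trivial. Write $\Pi M$ for the fundamental crossed complex of a CW complex $M$. The nerve has $n$-simplices $\mathrm{Hom}(\Pi\Delta^n,\mathcal A)$, and $B\mathcal A=|N\mathcal A|$.

**Corollary C** ([FP1, §1.4.2]; see also [F]). *For a finite CW complex $M$ with $n_j$ cells of dimension $j$,*
$$\#\mathrm{Hom}(\Pi M,\mathcal A)\prod_{j\ge0}\prod_{i\ge1}(\#A_{i+j})^{(-1)^in_j}=\mu\big(\mathrm{Map}(M,B\mathcal A)\big).$$

We use two further classical facts. Neither concerns mapping spaces.

* **(T3)** $\Pi M$ is free on the cells of $M$ [W, BH1]. That is, the extensions of $c\colon\Pi M\to\mathcal A$ over a new $n$-cell $e$ correspond to the elements $a\in A_n$ with $\partial a=c(\partial[e])$. For $n=1$ there is no condition, and for $n=0$ the extension is unique. This is what identifies morphisms with labellings of cells.
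* **(T4)** Every finite CW complex is related to a finite simplicial complex by finitely many elementary expansions and collapses [C, (7.2)]. An *elementary expansion* $M\subset M\cup e^{n-1}\cup e^n$ attaches an $n$-ball along one boundary hemisphere, by a map $(D^{n-1},S^{n-2})\to(M^{n-1},M^{n-2})$.

*Proof.* We first show that every $c\colon\Pi M\to\mathcal A$ has exactly $\#A_n$ extensions over such an expansion. For $n=1$, the label of the new edge is arbitrary.

For $n\ge2$, choose base points and orientations so that $\partial[e^n]=[e^{n-1}]\,u$, where $u\in(\Pi M)_{n-1}$ is the class of the attaching hemisphere. By (T3), an extension is a pair $(a,y)\in A_n\times A_{n-1}$ with
$$\partial a=y\,c(u),\qquad\text{and, if }n\ge3,\quad \partial y=c(\partial u)^{-1}.$$
The first equation determines $y$ from $a$. It implies the second, because $\partial\partial a=1$. So $a$ is arbitrary, as claimed.

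Horn inclusions are elementary expansions. Hence Theorem B applies to $N\mathcal A$ with $a_n=\#A_n$. If $M$ is an ordered simplicial complex, the conditions in (T3) are imposed simplex by simplex, so morphisms $\Pi M\to\mathcal A$ are the same as simplicial maps $M\to N\mathcal A$. This proves the formula for simplicial complexes.

Finally, an elementary expansion multiplies the left side by $a_nw_{n-1}w_n=1$. It preserves the right side, being a homotopy equivalence. The general case follows from (T4). ∎

### Simplicial groups

**Corollary D.** *Let $H$ be a simplicial group whose Moore groups $R_0=H_0$ and $R_n=\bigcap_{i<n}\ker(d_i\colon H_n\to H_{n-1})$ are finite and almost all trivial. Then Theorem B applies to the classifying complex $\overline WH$, with $a_n=\#R_{n-1}$.*

*Proof.* The simplicial set $\overline WH$ is a Kan complex with one vertex [M, §21]. Its $n$-simplices are the pairs $(h,y)\in H_{n-1}\times(\overline WH)_{n-1}$. In particular $a_1=\#H_0$. For $n\ge2$, writing $\tau(y)$ for the first entry of $y$, the faces are
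$$d_0(h,y)=y,\qquad d_1(h,y)=(\tau(y)\,d_0h,\ d_0y),\qquad d_i(h,y)=(d_{i-1}h,\ d_{i-1}y)\quad(i\ge2).$$
So $(h,y)$ and $(h',y')$ have the same faces $d_0,\dots,d_{n-1}$ exactly when $y=y'$ and $h^{-1}h'\in R_{n-1}$. Every map $\Lambda^n_n\to\overline WH$ has a filler, and therefore has exactly $\#R_{n-1}$ of them. ∎

### Twists

Theorem B holds component by component, so the last step of the proof of Theorem A applies unchanged. Let $X$ be as in Theorem B, for instance $N\mathcal A$ or $\overline WH$. For every closed oriented triangulated $m$-manifold $M$ and every $U(1)$-valued $m$-cocycle $\omega$ on $X$,
$$\prod_jw_j^{\,n_j}\sum_{c\colon M\to X}\mathcal S(c,\omega)=\sum_{[f]\in[M,|X|]}\langle o_M,f^*\omega\rangle\prod_{i\ge1}\#\pi_i\big(\mathrm{Map}(M,|X|),f\big)^{(-1)^i}.$$
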